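\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\capH}{\mathrm{Cap}_H}

\begin{document}
\title{Erd\H os--R\'ev\'esz laws for reflected fractional Brownian motion and arbitrary boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be the stationary storage process fed by a fractional Brownian motion with Hurst parameter $H\in(0,1)$, and let $\xi_f(t)$ be the last time before $t$ at which $Q\ge f$. We prove an Erd\H os--R\'ev\'esz law for $\xi_f$ for every positive nondecreasing $f$ that is crossed infinitely often. Such a law was known for a one-parameter family of boundaries. We find exactly which unbounded $f$ obey the law in its known, Poissonian, form: all of them if $H\le1/2$, and only those above an explicit threshold of order $(\log\log t)^{1/(2-2H)}$ if $H>1/2$. Below the threshold the longest gaps between crossings are governed by a Riesz capacity. For boundaries that are not too low we sharpen the law to an integral test, which holds for general Gaussian inputs.
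\end{abstract}
\maketitle

\section{Introduction and Main Results}

Reflected Gaussian processes model the buffer content of fluid queues. This paper asks how long such a queue can stay below a boundary which it is bound to cross again. Consider
\[
Q(t)=\sup_{s\le t}\big(X(t)-X(s)-(t-s)\big),
\]
where $X$ is a continuous centered Gaussian process with stationary increments, $X(0)=0$. As in \cite{KL}, its variance function $\sigma^2$ is assumed to satisfy:
\begin{itemize}
\item[(A1)] $\sigma^2(t)\sim A_\infty t^{2\alpha}$ as $t\to\infty$, with $A_\infty>0$ and $\alpha\in(0,1)$; $\sigma^2$ is positive and $C^2$ on $(0,\infty)$, and its first two derivatives are ultimately monotone;
\item[(A2)] $\sigma^2(t)\sim A_0t^{2\alpha_0}$ as $t\downarrow0$, with $A_0>0$ and $\alpha_0\in(0,1]$.
\end{itemize}
Our main concern is the fractional Brownian motion $X=B_H$, with $\sigma^2(t)=t^{2H}$. Write $\log_2=\log\log$, $\log_3=\log\log_2$, and
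\[
m(T,u)=\PP\Big(\sup_{[0,T]}Q>u\Big),\quad J(T,u)=-\log(1-m(T,u)),\quad z(u)=\frac{m(u,u)}u,\quad v(u)=\inf_{t>0}\frac{u+t}{\sigma(t)} .
\]
For $B_H$ we have $v(u)=Au^{1-H}$, with $A=H^{-H}(1-H)^{H-1}$.

Let $f$ be positive and nondecreasing on $[t_0,\infty)$, where $t_0$ is large, and put $Z_f(t)=\int_{t_0}^tz(f(s))\,ds$. D\k{e}bicki and Kosi\'nski \cite{DK} proved for $B_H$, and Kosi\'nski and Liu \cite{KL} under (A1)--(A2), that $Q$ crosses $f$ at arbitrarily large times if and only if $Z_f(\infty)=\infty$. We call such an $f$ \emph{recurrent}, and set
\[
\xi_f(t)=\sup\{s\in[t_0,t]:Q(s)\ge f(s)\},\qquad\sup\emptyset=t_0 .
\]
The same papers contain a law for $\xi_f$ in the spirit of Erd\H os and R\'ev\'esz \cite{ER} and Shao \cite{Shao}. It concerns particular boundaries $f_p$ with $v(f_p(t))^2\sim2\log t$ and $z(f_p(t))\sim\mathscr C/(t\log^{1-p}t)$. With $h_p(t)=p\log_2t/z(f_p(t))$, it says that $\liminf(\xi_{f_p}(t)-t)/h_p(t)=-1$ for $p>1$, and that $\liminf t\log(\xi_{f_p}(t)/t)/h_p(t)=-1$ for $0<p\le1$. Both statements are the case $f=f_p$ of
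\begin{equation}\label{eq:P}
\limsup_{t\to\infty}\frac{Z_f(t)-Z_f(\xi_f(t))}{\log Z_f(t)}=1\quad\text{a.s.},
\end{equation}
the relation one would have if the crossing times formed a Poisson process of intensity $z(f(t))$.

Our first result is a law for all recurrent boundaries. It requires a different clock. Let
\[
\ell(t,u)=\inf\{T>0:J(T,u)\ge\log t\},\qquad\ell_f(t)=\ell(t,f(t)),\qquad\Lambda_f(t)=\int_{t_0}^t\frac{\log s}{\ell_f(s)}\,ds .
\]

\begin{theorem}\label{thm:main}
Let $X=B_H$, $H\in(0,1)$. For every recurrent $f$,
\[
\limsup_{t\to\infty}\frac{\Lambda_f(t)-\Lambda_f(\xi_f(t))}{\log\Lambda_f(t)}=1\quad\text{a.s.}
\]
If $v(f(t))^2=O(\log_2t)$, then also $\limsup_{t\to\infty}(t-\xi_f(t))/\ell_f(t)=1$ a.s.
\end{theorem}

The boundary may be bounded or have jumps, and no regularity is assumed. The next theorem determines $\ell$ asymptotically in all regimes. For $H>1/2$ and a function $\mu$ on $[0,1]$, define
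\begin{gather*}
U\mu(r)=H(2H-1)\int_0^1|r-s|^{2H-2}\mu(s)\,ds,\qquad\En(\mu)=\int_0^1\mu\,U\mu=\operatorname{Var}\int_0^1\mu\,dB_H,\\
\G(\kappa)=\inf_{0\le\mu\in C[0,1]}\Big\{\tfrac12\En(\mu)+\kappa\int_0^1e^{-U\mu}\Big\},\qquad\capH=\frac{\Gamma(\frac32-H)}{2H\,\Gamma(3-2H)\Gamma(H+\frac12)} .
\end{gather*}

\begin{theorem}\label{thm:pers}
Let $X=B_H$ and $u_0>0$. Let $T$ and $u\ge u_0$ vary so that $Tz(u)\to\infty$, and write $v=v(u)$, $\kappa=H^2v^4z(u)T^{2H-1}$.
\begin{itemize}
\item[(a)] If $H\le1/2$, then $J(T,u)\sim\theta(u)T$ for a positive continuous function $\theta$ with $\theta(u)\sim z(u)$ as $u\to\infty$.
\item[(b)] If $H>1/2$, then
\[
J(T,u)\sim\begin{cases}
Tz(u)&\text{if }\kappa\to0,\\
Tz(u)\,\G(\kappa_0)/\kappa_0&\text{if }\kappa\to\kappa_0\in(0,\infty),\\
\frac12\capH T^{2-2H}\big((1+2v^{-2}\log\kappa)^{1/(2H)}-1\big)^2&\text{if }\kappa\to\infty.
\end{cases}
\]
\end{itemize}
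\end{theorem}

\begin{corollary}\label{cor}
Let $X=B_H$ and $\beta_H=(2H-1)/(2-2H)$. An unbounded recurrent $f$ satisfies \eqref{eq:P} if and only if
\[
\Theta_f(t):=z(f(t))f(t)^2(\log t)^{\beta_H}\to0 .
\]
This is always so if $H\le1/2$. If $H>1/2$ and $f(t)=(2\beta A^{-2}\log_2t)^{1/(2-2H)}$, then \eqref{eq:P} holds for $\beta>\beta_H$, whereas for $0<\beta<\beta_H$
\[
\limsup_{t\to\infty}\frac{t-\xi_f(t)}{(\log t)^{1/(2-2H)}}=\Big(\tfrac12\capH\big((\beta_H/\beta)^{1/(2H)}-1\big)^2\Big)^{-1/(2-2H)}\quad\text{a.s.}
\]
\end{corollary}

Our last result sharpens \eqref{eq:P} to an integral test, for all the inputs of \cite{KL}. At this precision the crossing rate is measured on a longer window. For $d>0$ let
\[
\Lambda_f^*(t)=\int_{t_0}^t\frac{m(\log^ds,f(s))}{\log^ds}\,ds,\qquad G_f(t)=\Lambda_f^*(t)-\Lambda_f^*(\xi_f(t)).
\]

\begin{theorem}\label{thm:test}
Assume (A1)--(A2). There is $d_0$, depending only on $\sigma$, with the following property. Let $d\ge d_0$, and let $f$ be recurrent with $v(f(t))^2\ge5d\log_2t$ for large $t$. Then, for every positive nondecreasing $\varphi$,
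\[
\PP\big(G_f(t)>\varphi(\Lambda_f^*(t))\text{ for arbitrarily large }t\big)=
\begin{cases}0&\text{if }\int^\infty e^{-\varphi(x)}dx<\infty,\\1&\text{if }\int^\infty e^{-\varphi(x)}dx=\infty.\end{cases}
\]
Moreover, $\Lambda_f^*\sim Z_f$ and \eqref{eq:P} holds.
\end{theorem}

This contains the Erd\H os--R\'ev\'esz laws of \cite{DK,KL} and supplies all their further terms. For example, for $p>0$,
\[
\limsup_{t\to\infty}\frac{G_{f_p}(t)-p\log_2t}{\log_3t}=1\quad\text{a.s.}
\]
It also settles the critical case $p=0$, which those laws exclude:
\[
\limsup_{t\to\infty}\frac{\log_2t-\log_2\xi_{f_0}(t)}{\log_3t}=\frac1{\mathscr C}\quad\text{a.s.}
\]
By Corollary \ref{cor}, a growth condition of order $\log_2t$ cannot be dropped from Theorem \ref{thm:test}. We do not find its optimal constant, and for lower boundaries we obtain only the first-order law, and only for $B_H$.

An integral test for the gaps of an inhomogeneous Poisson process is given in \cite{AIR}. The capacity regime of Theorem \ref{thm:pers} is a form of entropic repulsion, found for the Gaussian free field in \cite{BDZ} and established for general stationary Gaussian fields at a fixed level by Feldheim, Feldheim and Muirhead \cite{FFM}. Feng and Muirhead \cite{FM} use the latter to study the largest gaps between zeros of smooth Gaussian processes. For the free field, Li and Shi \cite{LS} recently described a critical window in which capacity competes with the expected number of local violations; Theorem \ref{thm:pers}(b) is a counterpart for the non-Gaussian process $Q$. We use a local--global decomposition of the kind introduced by Muirhead and Severo \cite{MS}. The use of convexity to smooth a persistence event also appears in \cite{FFM}.

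Section \ref{sec:prop} approximates $Q$ by locally dependent processes. Section \ref{sec:aux} bounds the probability of a long gap from both sides, and Section \ref{sec:proofs} contains the proofs of the main results.

\section{Properties of the storage process}\label{sec:prop}

The letter $C$ denotes large constants, which may change from line to line and depend only on parameters held fixed. We use the inequalities of Anderson, Borell, Fernique and Slepian, and the log-concavity of Gaussian measures \cite{Bog}. In particular, $J(T,\cdot)$ is convex. We also use the Gaussian correlation inequality \cite{Roy}: closed symmetric convex sets are positively correlated under a centered Gaussian measure.

\subsection{Asymptotics}
The following is contained in \cite[Theorems 3.1--3.3]{DL}; for $B_H$ it goes back to \cite{Pit,HP}.

\begin{lem}\label{lem:asym}
There are $c_1,c_2>0$ and $\varrho\in\RR$ such that, as $u\to\infty$, we have $v(u)\sim c_1u^{1-\alpha}$, $z(u)\sim c_2u^\varrho e^{-v(u)^2/2}$, and $m(L,u)\sim Lz(u)$ uniformly in $u\le L\le e^{v(u)^2/4}$. For $B_H$, $\varrho=2(1-H)^2/H-1$.
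\end{lem}

Convexity turns this into a quantitative stability estimate.

\begin{lem}\label{lem:stab}
Fix $d\ge2+1/(1-\alpha)$. Let $w\to\infty$, $L=w^d$, $R=w^{d-2}$. Uniformly in $v(u)^2\ge5d\log w$, $|u'-u|\le3w^{-3}$ and $|L'-L|\le2R$, we have $m(L,u)\le w^{-2}$ and
\[
m(L',u')=(1+O(w^{-2}))m(L,u)+O(e^{-2w}),\qquad m(L,u)/L=(1+o(1))z(u)+O(e^{-2w}).
\]
\end{lem}

\begin{proof}
If $v(u)^2>6w$, then $z(u)$, $m(L,u)$ and $m(L',u')$ are $O(e^{-2w})$, by Lemma \ref{lem:asym} and monotonicity in the level. Let $v(u)^2\le6w$. Then $u\le R$, and Lemma \ref{lem:asym} gives $m(L,u)\sim Lz(u)=o(w^{-2})$ and
\[
|m(L',u')-m(L,u')|\le m(2R,u')\le Cw^{-2}m(L,u').
\]
Since $v(y)\ge(y/u)v(u)$ for $y\le u$, the same lemma gives $J(L,u-2/w)\le CJ(L,u)$. The convex nonincreasing function $J(L,\cdot)$ is therefore Lipschitz on $[u-1/w,\infty)$ with constant $CwJ(L,u)$. As $J=m(1+O(m))$, the claim follows.
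\end{proof}

\subsection{Localization}
\begin{lem}\label{lem:loc}
There is $d_1$ such that $X$ can be realized together with a white noise $W$ on $\RR$ and, for all large $w$, piecewise constant processes $Q^w$ with two properties. First, $Q^w(t)$ depends only on $W$ restricted to $[t-w^{d_1},t+w^{d_1}]$. Second,
\[
\PP\Big(\sup_I|Q^w-Q|>w^{-3}\Big)\le e^{-3w}\quad\text{for every interval $I$ with }|I|\le e^w .
\]
\end{lem}

\begin{proof}
As $\alpha<1$, we have $\sigma^2(t)=\int|e^{i\omega t}-1|^2\nu(d\omega)$ for a symmetric measure $\nu$ on $\RR\setminus\{0\}$. Up to a constant, $\omega^2\nu(d\omega)$ is the Fourier transform of the distribution $(\sigma^2)''$. By (A1) and the monotone density theorem, this distribution is the sum of a compactly supported one and an even function $k$ that vanishes on some $[-t_1,t_1]$, is monotone on $(t_1,\infty)$, and is $O(t^{2\alpha-2})$. The transform of the first summand is smooth, with polynomially bounded derivative. The transform of $k1_{[-n,n]}$ is $Cn^2$-Lipschitz, and $|\int_n^\infty k(t)\cos\omega t\,dt|\le Cn^{2\alpha-2}/|\omega|$ for $n>t_1$. Optimizing over $n$, we see that $\nu$ has a density $g$ which, for some $\eta>0$ and all $N\ge2$, is bounded and $\eta$-H\"older on $\{1/N\le|\omega|\le N\}$ with constants at most $N^C$.

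Realize $X(t)=\int q_t\,dW$, where $q_t$ has unitary Fourier transform $(e^{-i\omega t}-1)\sqrt g$. Let $\chi_N$ be the even trapezoidal cutoff that equals $1$ for $2/N\le|\omega|\le N/2$ and vanishes unless $1/N\le|\omega|\le N$. Let $q^N$ have transform $\chi_N\sqrt g$. By Plancherel's theorem, $\int|q^N(x)|^2|e^{ihx}-1|^2dx\le N^Ch^\eta$ for $0<h\le1$. Averaging over $h\in[0,2/r]$ gives $\int_{|x|>r}|q^N|^2\le N^Cr^{-\eta}$. Also,
\[
\int_{|\omega|\le2/N}\omega^2\nu(d\omega)\le CN^{-2}\sigma^2(N),\qquad\nu(|\omega|\ge N/2)\le C\sup_{t\le4/N}\sigma^2(t).
\]
Hence $\tilde X(t)=\int_{|x-t|\le r}q^N(x-t)W(dx)$ satisfies
\begin{equation}\label{eq:L2}
\operatorname{Var}\big((X-\tilde X)(t)-(X-\tilde X)(s)\big)\le C(t-s)^2N^{2\alpha-2}+CN^{-2\alpha_0}+N^Cr^{-\eta}.
\end{equation}
Put $\tau=w^{1/(1-\alpha)}$. Choose $N$ and then $r$ as powers of $w$ so that \eqref{eq:L2} is at most $w^{-10}$ for $|t-s|\le\tau$. Take the grid of mesh $w^{-6/\alpha_0}$, let $t'$ be the last grid point not exceeding $t$, and define $Q^w(t)$ as the maximum of $\tilde X(t')-\tilde X(s)-(t'-s)$ over grid points $s\in[t'-\tau,t']$.

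Each of the following events has probability at most $e^{-w^2/C}$:
\begin{itemize}
\item the variable in \eqref{eq:L2} exceeds $w^{-4}$ in modulus, for a given pair with $|t-s|\le\tau$;
\item $X(t)-t$ oscillates by more than $w^{-4}$ on a given grid cell, by (A2) and Borell's inequality;
\item $X(t)-X(s)>t-s$ for some $t$ in a given unit interval and some $s\le t-\tau$.
\end{itemize}
For the last one, apply Borell's inequality to the ratios $(X(t)-X(s))/(t-s)$. Their variances are at most $Cw^{-2}$, and their supremum tends to $0$ a.s. as $\tau\to\infty$. A union bound over $e^ww^C$ events gives $\sup_I|Q^w-Q|\le Cw^{-4}$ with the required probability.
\end{proof}

From now on $d_0=2+\max(d_1,1/(1-\alpha))$.

\subsection{Decomposition of fractional Brownian motion}\label{sec:dec}
Let $\psi\ne0$ be smooth and supported in $[0,1]$, and let $W'$ be a white noise on $\RR\times(0,\infty)$. For $R>0$ define independent stationary processes
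\[
V(t)=\int_{r\le R}\psi\Big(\frac{t-x}r\Big)r^{H-1}W'(dx,dr),\qquad D(t)=\int_{r>R}\psi'\Big(\frac{t-x}r\Big)r^{H-2}W'(dx,dr).
\]
The process $V(t)-V(0)+\int_0^tD$ has stationary increments and variance $\int_0^\infty r^{2H-1}\|\psi(\cdot+t/r)-\psi\|_2^2\,dr$, a finite multiple of $|t|^{2H}$. After normalizing $\psi$ we may therefore write
\[
B_H(t)-B_H(s)=V(t)-V(s)+\int_s^tD .
\]
Both processes have continuous versions, and $V(t)$ depends only on the noise with $x\in[t-R,t]$. The laws of $R^{-H}V(R\,\cdot)$ and $R^{1-H}D(R\,\cdot)$ do not depend on $R$. So Fernique's theorem shows that each of the variables
\begin{equation}\label{eq:tails}
\sup_{[0,R]}|D|,\qquad\sup_{s\in\RR}\frac{|V(s)|+|\int_0^sD|}{R+|s|},\qquad\sup_{t\in[0,R],\,s\le t-R}\frac{|B_H(t)-B_H(s)|}{t-s}
\end{equation}
exceeds $y$ with probability at most $C\exp(-y^2R^{2-2H}/C)$.

Let $Q^{(c)}$ be the storage process fed by $B_H$ with drift $c$ in place of $1$. By self-similarity,
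\begin{equation}\label{eq:scale}
\PP\Big(\sup_{[0,L]}Q^{(c)}>u\Big)=m\big(Lc^{1/(1-H)},uc^{H/(1-H)}\big).
\end{equation}
Put $z(u,c)=c^{1/(1-H)}z(uc^{H/(1-H)})$. By Lemma \ref{lem:asym}, for $u\ge u_0$ and $c\ge1/2$,
\begin{equation}\label{eq:zc}
z(u,c)\asymp z(u)\,c^{3-2H}\exp\big(-\tfrac12v(u)^2(c^{2H}-1)\big),
\end{equation}
and the ratio of the two sides tends to $1$ as $u\to\infty$.

\section{Auxiliary Lemmas}\label{sec:aux}

We start with a consequence of the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, obtained by taking the weights $(1+5p)\PP(F_j)$.

\begin{lem}\label{lem:LLL}
Let $F_0,\dots,F_n$ be events such that each $F_j$ is independent of the family $\{F_i:|i-j|\ge2\}$, and let $p=\max_j\PP(F_j)\le1/20$. Then $\PP(\bigcap_jF_j^c)\ge\exp(-(1+Cp)\sum_j\PP(F_j))$.
\end{lem}

\subsection{Gaps below a moving boundary}
Let $d$ and $f$ be as in Theorem \ref{thm:test}. Starting from a large $a_0$, put
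\[
w_j=\log a_j,\quad L_j=w_j^d,\quad R_j=w_j^{d-2},\quad a_{j+1}=a_j+L_j,\quad I_j=[a_j,a_{j+1}],\quad u_j=f(a_j),
\]
and
\[
F_j^+=\Big\{\sup_{I_j}Q^{w_j}\ge u_j-w_j^{-3}\Big\},\qquad F_j^-=\Big\{\sup_{[a_j+R_j,\,a_{j+1}-R_j]}Q^{w_j}>u_{j+1}+w_j^{-3}\Big\}\subset F_j^+ .
\]
The $F_j^-$ are independent. Two families of events $F_j^+$ are independent if their index sets are at distance at least $2$. By Lemma \ref{lem:loc} and the Borel--Cantelli lemma, a.s. for all large $j$,
\begin{equation}\label{eq:sand}
F_j^-\ \Longrightarrow\ Q(t)\ge f(t)\text{ for some }t\in I_j\ \Longrightarrow\ F_j^+ .
\end{equation}
We call the interval $\Lambda_f^*(I_j)$ the $j$th \emph{block}, and denote its length by $\lambda_j$.

\begin{lem}\label{lem:blocks}
We have $\lambda_j\to0$. If $n$ is large and $S\subset[n/2,\infty)$ is an interval with $|S|\le3\log n$, then
\[
\PP(\text{no $F_j^-$ occurs for blocks inside }S)\le Ce^{-|S|},\qquad
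\PP(\text{no $F_j^+$ occurs for blocks meeting }S)\ge e^{-|S|}/C .
\]
\end{lem}

\begin{proof}
Write $x\lesssim y$ for $x\le(1+Cw_j^{-2})y+Ca_j^{-2}$. Lemma \ref{lem:stab} and the monotonicity of $f$ give $m(L_j,u_{j+1})\lesssim\lambda_j\lesssim m(L_j,u_j)\le w_j^{-2}$. Together with Lemma \ref{lem:loc}, this yields
\begin{gather*}
\PP(F_j^+)\lesssim m(L_j,u_j-3w_j^{-3})\lesssim m(L_{j-1},u_j)\lesssim\lambda_{j-1},\\
\lambda_{j+1}\lesssim m(L_{j+1},u_{j+1})\lesssim m(L_j-2R_j,u_{j+1}+2w_j^{-3})\lesssim\PP(F_j^-).
\end{gather*}
Since $\Lambda_f^*(t)\le t$, all indices involved have $w_j\ge\frac12\log n$. Also $\sum a_j^{-2}<\infty$. Hence the relevant $\PP(F_j^-)$ sum to at least $|S|-C$. The relevant $\PP(F_j^+)$ sum to at most $|S|+C$, and each is $O(\log^{-2}n)$. Now use independence and Lemma \ref{lem:LLL}.
\end{proof}

\subsection{Gaps below a constant level}
Here $X=B_H$. We need two facts about the operator $U$, for $H>1/2$.

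First, $\mu\mapsto\kappa e^{-U\mu}$ maps $\{\mu\in C[0,1]:0\le\mu\le\kappa\}$ continuously and compactly into itself, so by Schauder's theorem it has a fixed point $\mu_\kappa$. By convexity of the exponential,
\begin{equation}\label{eq:tangent}
\kappa e^{-y}\ge\mu_\kappa(r)\big(1+U\mu_\kappa(r)-y\big),\qquad y\in\RR,\ r\in[0,1].
\end{equation}
Thus the functional defining $\G(\kappa)$ is at least $\int\mu_\kappa+\frac12\En(\mu_\kappa)+\frac12\En(\mu-\mu_\kappa)$, with equality at $\mu=\mu_\kappa$. So $\G(\kappa)=\int\mu_\kappa+\frac12\En(\mu_\kappa)$ and, taking $\mu=0$, we get $0<\G(\kappa)<\kappa$. Clearly $\G$ is nondecreasing and concave.

Second, a multiple $\mu_*$ of $(r(1-r))^{1/2-H}$ satisfies $U\mu_*=1$ on $[0,1]$ and $\int\mu_*=\En(\mu_*)=\capH$; see \cite{NVV}. It belongs to $L^q$ for some $q>1/(2H-1)$, and $U$ is bounded from this $L^q$ to $C[0,1]$.

Consider now a sequence $(T,u)$ with $u\ge u_0$ and $Tz(u)\to\infty$, in one of three cases:
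\[
\text{(I)}\ \ u\to\infty,\ \kappa\to0;\qquad\text{(II)}\ \ H>\tfrac12,\ \kappa\to\kappa_0\in(0,\infty);\qquad\text{(III)}\ \ H>\tfrac12,\ \kappa\to\infty .
\]
In (II) necessarily $u\to\infty$. Put $\Delta=1/(Hv^2)$ in (I) and (II), and $\Delta=(1+2v^{-2}\log\kappa)^{1/(2H)}-1$ in (III). Let
\[
K=\Delta^2T^{2-2H}=(Hv^2\Delta)^2\,Tz(u)/\kappa,\qquad w=v^2+\log(1+\kappa).
\]
Let $\JJ$ stand for $Tz(u)$, $K\G(\kappa_0)$ and $\frac12K\capH$ in the respective cases. From $Tz(u)\to\infty$ and $\kappa\le CT$ we obtain
\[
w\to\infty,\quad T\ge e^{w/C},\quad\Delta\ge1/(Cw),\quad\JJ\to\infty,\quad\JJ\ge Te^{-Cw}.
\]
By \eqref{eq:zc}, in (I) and (II),
\begin{equation}\label{eq:12}
Tz(u,1+y\Delta)\sim\kappa Ke^{-y}\quad\text{locally uniformly in }y\in\RR .
\end{equation}
In (III) we have $1/C\le Hv^2\Delta\le\log\kappa$. So \eqref{eq:zc} gives $Tz(u,1+y\Delta)/K=\kappa^{1+o(1)}e^{-\phi(y)}$ for $y>0$, where $\phi(y)=\frac12v^2((1+y\Delta)^{2H}-1)$. This function is convex, with $\phi(0)=0$ and $\phi(1)=\log\kappa$. Hence, in (III),
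\begin{equation}\label{eq:3}
Tz(u,1+y\Delta)/K\to\infty\quad(0<y<1),\qquad Tz(u,1+y\Delta)/K\to0\quad(y>1).
\end{equation}
We use the decomposition of Section \ref{sec:dec} with $R=w^{3/(1-H)}$, and put $\delta=w^{-2}$, $L=wR$. Note that $\delta^2R^{2-2H}=w^2$. For an interval $I$ of length $L$ let
\[
E(I,c)=\{V(t)-V(s)>u+c(t-s)\text{ for some }t\in I,\ s\in[t-R,t]\}.
\]

\begin{lem}\label{lem:local}
Let $y$ range over a compact subset of $\RR$ in (I) and (II), and of $(0,\infty)$ in (III). Uniformly in $y$ and in $|c-1-y\Delta|\le\delta$, we have $\PP(E(I,c))\sim Lz(u,1+y\Delta)\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:tails}, outside an event of probability $e^{-w^2/C}$ we have $|D|\le\delta$ on $I+[-R,0]$, and $B_H(t)-B_H(s)\le(t-s)/2$ for $t\in I$, $s\le t-R$. In that case $\sup_IQ^{(c+\delta)}>u$ implies $E(I,c)$, which implies $\sup_IQ^{(c-\delta)}>u$. In the stated range $v^2c^{2H}\asymp w$, while $1/2\le c\le Cw$ and $L$ is a power of $w$. So Lemma \ref{lem:asym} applies to \eqref{eq:scale}, and the two outer events have probabilities asymptotic to $Lz(u,c\pm\delta)\ge e^{-Cw}$. Since $w\delta\to0$, both are asymptotic to $Lz(u,1+y\Delta)$.
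\end{proof}

\begin{lem}\label{lem:upper}
For every $\eps\in(0,1)$, $J((1+\eps)T,u)\ge(1-o(1))\JJ$.
\end{lem}

\begin{proof}
For a continuous function $h$ let
\[
\mathcal F_S(h)=\PP\Big(V(t)-V(s)+\int_s^th\le u+t-s\ \text{ for all }t\in[0,S],\ s\in[t-R,t]\Big).
\]
Then $\Pi:=e^{-J((1+\eps)T,u)}\le\mathbb E\mathcal F_{(1+\eps)T}(D)$. As $V$ is stationary, $\mathcal F_{(1+\eps)T}(h)\le\mathcal F_T(h(\cdot+a))$ for all $a\in[0,\eps T]$. The functional $\mathcal F_T$ is log-concave and upper semicontinuous, so we may average over $a$ by Riemann sums. This gives
\[
\Pi\le\mathbb E\mathcal F_T(\bar D),\qquad\bar D(t)=\frac1{\eps T}\int_t^{t+\eps T}D .
\]
Put $\zeta(r)=-\bar D(rT)/\Delta$ for $r\in[0,1]$. By self-similarity, the sum of $\sqrt K\zeta$ and an independent centered Gaussian process has the law of $(B_H(r+\eps)-B_H(r))/\eps$. Let $\|\zeta\|$ be the supremum norm plus the $H/2$-H\"older seminorm. Then
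\begin{equation}\label{eq:zeta}
\PP(\|\zeta\|>M)\le Ce^{-M^2K/C}\quad(M>0),\qquad\operatorname{Var}\int_0^1\mu\zeta\le\En(\mu)/K\quad(H>\tfrac12).
\end{equation}
The first bound follows from the inequalities of Anderson and Fernique. The second follows from Minkowski's inequality, applied to $\eps^{-1}\int_0^\eps\big(\int_0^1\mu(r)\,dB_H(r+a)\big)da$.

Place $\lfloor T/(L+2R)\rfloor$ consecutive cells of length $L+2R$ in $[0,T]$, and let $I_j$ be the final part of length $L$ of the $j$th cell. Events $E(I_j,\cdot)$ in different cells are independent. If $\zeta(t/T)\le y_j$ on the $j$th cell, then $E(I_j,1+y_j\Delta)$ violates the constraint defining $\mathcal F_T(\bar D)$. Therefore
\begin{equation}\label{eq:cells}
\mathcal F_T(\bar D)\le\exp\Big(-\sum_j\PP\big(E(I_j,1+y_j\Delta)\big)\Big),
\end{equation}
where the sum may be restricted to any set of cells. We evaluate it by Lemma \ref{lem:local}.

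\emph{Case} (I). Taking $y_j=M$ gives $\Pi\le\exp(-(1-o(1))e^{-M}\JJ)+Ce^{-M^2K/C}$. As $K/\JJ\to\infty$, it remains to let $M\downarrow0$.

\emph{Case} (II). On $\{\|\zeta\|\le M\}$ the oscillation of $\zeta(\cdot/T)$ on a cell is uniformly $o(1)$. By \eqref{eq:12}, the sum in \eqref{eq:cells} is at least $K\int_0^1\kappa_0e^{-\zeta}-o(K)$. Applying \eqref{eq:tangent} and \eqref{eq:zeta} with $\mu=\mu_{\kappa_0}$, we get
\[
\Pi\le e^{-K(\int\mu+\En(\mu))+o(K)}\,\mathbb Ee^{K\int\mu\zeta}+Ce^{-M^2K/C}\le e^{-K\G(\kappa_0)+o(K)}+Ce^{-M^2K/C}.
\]
Now take $M$ large.

\emph{Case} (III). Fix $y\in(0,1)$. If $\|\zeta\|\le M$ and $\min\zeta\le y$, then $\zeta\le(1+y)/2$ on an interval whose length depends only on $M$, $y$ and $H$. By \eqref{eq:3}, the sum in \eqref{eq:cells} then exceeds $M^2K$ eventually, uniformly in such $\zeta$. If $\min\zeta>y$, then $\int\mu_*\zeta\ge y\capH$, which by \eqref{eq:zeta} has probability at most $\exp(-\frac12y^2K\capH)$. Take $M$ large and let $y\uparrow1$.
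\end{proof}

\begin{lem}\label{lem:lower}
$J(T,u)\le(1+o(1))\JJ$.
\end{lem}

\begin{proof}
Fix $0\le\mu\in C^1[0,1]$; in case (I) take $\mu=0$ and read $U\mu=\En(\mu)=0$. Let
\[
h(t)=\Delta\,U\mu(t/T)\ge0,\qquad Y=\Delta T^{1-2H}\int_0^T\mu(t/T)\,dB_H(t).
\]
Then $\operatorname{Cov}(Y,B_H(t)-B_H(s))=\int_s^th$ and $\operatorname{Var}Y=K\En(\mu)$. By the Cameron--Martin formula,
\begin{equation}\label{eq:CM}
e^{-J(T,u)}=\mathbb E\Big[e^{Y-K\En(\mu)/2};\ B_H(t)-B_H(s)-\int_s^th\le u+t-s\ \text{ for all }t\in[0,T],\ s\le t\Big].
\end{equation}
For $1\le j\le\lceil T/L\rceil$ let $I_j=[(j-1)L,jL]$, and let $y_j$ be a lower bound for $U\mu(\cdot/T)$ on $I_j+[-R,0]$, to be chosen below. Define
\begin{gather*}
F_0=\{|V(s)|>(R+|s|)/8\text{ for some }s\le0\},\qquad F_j=E(I_j,1+y_j\Delta-\delta)\cup\Big\{\sup_{I_j}|V|>R/8\Big\},\\
\Omega=\Big\{|D|\le\delta\text{ on }[-R,T],\ \ \Big|\int_s^0D\Big|\le(R+|s|)/8\text{ for all }s\le0\Big\}.
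\end{gather*}
On $\Omega\cap\bigcap_jF_j^c$ the constraint in \eqref{eq:CM} holds. For $t-s\le R$ this is immediate. For $t-s>R$ we have $V(t)-V(s)\le\frac38(t-s)$ and $\int_s^tD\le(\frac14+\delta)(t-s)$. On the same event, integrating the $V$-part of $Y$ by parts gives
\[
|Y|\le C\Delta T^{1-2H}(R+\delta T)=CK(R/T+\delta)/\Delta=o(K),
\]
and $Y=0$ in case (I).

The event $\Omega$ is independent of $V$. By \eqref{eq:tails} and the Gaussian correlation inequality, $\PP(\Omega)\ge\exp(-Te^{-w^2/C})=e^{-o(\JJ)}$. The events $F_j$ satisfy the hypotheses of Lemma \ref{lem:LLL}, with $p\to0$. With Lemma \ref{lem:local} and \eqref{eq:tails} we conclude that
\[
J(T,u)\le\tfrac12K\En(\mu)+(1+o(1))\sum_{j\ge1}Lz(u,1+y_j\Delta)+o(\JJ).
\]
In case (I) take $y_j=0$. In case (II) take the best lower bounds $y_j$. By \eqref{eq:12} the sum is then asymptotic to $K\kappa_0\int_0^1e^{-U\mu}$, and we minimize over $\mu$. In case (III) fix $y>1$. Approximating a multiple of $\mu_*$ in $L^q$, we find $\mu$ with $U\mu>y$ on $[0,1]$ and $\En(\mu)\le y^3\capH$. With $y_j=y$ the sum is $o(K)$ by \eqref{eq:3}, and we let $y\downarrow1$.
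\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm:test}]
By Lemma \ref{lem:stab}, the integrand of $\Lambda_f^*$ is $(1+o(1))z(f(s))+O(s^{-2})$. Hence $\Lambda_f^*\sim Z_f\to\infty$. We may replace $\varphi(x)$ by $\min(\varphi(x),2\log x)$. This does not affect the convergence of the integral. In the convergent case it enlarges the event. In the divergent case it changes the event by a null set, by the convergent case applied to $2\log x$.

Suppose that the integral converges. If $G_f(t)>\varphi(\Lambda_f^*(t))$ and $n\le\Lambda_f^*(t)<n+1$ with $n$ large, then by \eqref{eq:sand} no $F_j^-$ occurs for blocks inside $(n+1-\varphi(n),n]$. By Lemma \ref{lem:blocks} the latter event has probability at most $Ce^{-\varphi(n)}$, and the Borel--Cantelli lemma applies.

Suppose that the integral diverges. Let $E_n$ be the event that no $F_j^+$ occurs for blocks meeting $[n-\varphi(n)-1,n]$. Then $\PP(E_n)\ge e^{-\varphi(n)}/C$, so $\sum\PP(E_n)=\infty$. Let $n<n'$ be large. If $n'-\varphi(n')\ge n+2$, then $E_n$ and $E_{n'}$ are independent. Otherwise $E_n\cap E_{n'}$ excludes $F_j^-$ for all blocks inside $[n-\varphi(n),n]$ or $[n+1,n']$, so that
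\[
\PP(E_n\cap E_{n'})\le Ce^{-\varphi(n)-(n'-n)}\le C\PP(E_n)e^{-(n'-n)} .
\]
The variance of $\sum_{n\le N}1_{E_n}$ is thus at most $C$ times its mean. By Chebyshev's inequality, infinitely many $E_n$ occur a.s. For large $n$, \eqref{eq:sand} shows that $E_n$ implies $G_f(t)>\varphi(n)$ at the time $t$ with $\Lambda_f^*(t)=n$.

Finally, $\varphi(x)=(1\pm\eps)\log x$ gives $\limsup G_f/\log\Lambda_f^*=1$. In particular $\xi_f(t)\to\infty$, and \eqref{eq:P} follows by comparing the integrands.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:pers}]
In each of the cases (I)--(III), replacing $T$ by $T/(1+\eps)$ divides $\JJ$ by at most $1+\eps+o(1)$; in (II) this uses the concavity of $\G$. So Lemmas \ref{lem:upper} and \ref{lem:lower} give $J(T,u)\sim\JJ$. This proves (b). If $H\le1/2$ and $u\to\infty$, we are in case (I), and $J(T,u)\sim Tz(u)$.

It remains to consider $H\le1/2$ and fixed $u$. Let $\Pi^\circ(T,u)$ be the probability that $B_H(t)-B_H(s)\le u+t-s$ for all $0\le s\le t\le T$. Increments over disjoint intervals are nonpositively correlated, so $\Pi^\circ$ is submultiplicative in $T$ by Slepian's inequality. Hence $\theta(u)=-\lim T^{-1}\log\Pi^\circ(T,u)$ exists and is positive. The constraint holds if $B_H$ oscillates by at most $\min(u/2,1)$ on each $[j,j+1]$, so $\theta(u)<\infty$ by the Gaussian correlation inequality. The function $\theta$ is convex, hence continuous.

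Clearly $e^{-J(T,u)}\le\Pi^\circ(T,u)$. If $H=1/2$, independence of increments gives $e^{-J(T,u)}\ge\PP(Q(0)\le\eps)\Pi^\circ(T,u-\eps)$. If $H<1/2$, then $B_H(t)-B_H(s)\le t-s$ for all $t\in[\eps T,T]$ and $s<0$, outside an event of probability $Ce^{-T^{2-2H}/C}$. So
\[
e^{-J((1-\eps)T,u)}\ge\Pi^\circ(T,u)-Ce^{-T^{2-2H}/C},
\]
and the last term is negligible. In both cases $J(T,u)\sim\theta(u)T$. This is locally uniform in $u$, by monotonicity and the continuity of $\theta$. Comparison with case (I) gives $\theta(u)\sim z(u)$.
\end{proof}

We record some consequences for $u\ge u_0$, which follow by passing to subsequences in Theorem \ref{thm:pers}. Put $\gamma=\min(1,2-2H)$. If $Tz(u)\to\infty$, $T'/T\to y\ge1$ and $v(u')^2-v(u)^2\to0$, then
\begin{equation}\label{eq:reg}
y^\gamma-o(1)\le J(T',u')/J(T,u)\le y+o(1).
\end{equation}
Also, $\min(Tz(u),T^{2-2H}v(u)^{-4})/C\le J(T,u)\le CTz(u)$ whenever $Tz(u)\ge C$. Hence, uniformly as $t\to\infty$,
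\begin{equation}\label{eq:ell}
\frac{\log t}{Cz(u)}\le\ell(t,u)\le\frac{C\log t}{z(u)}+C\big(v(u)^4\log t\big)^{1/(2-2H)},\qquad J(\ell(t,u),u)\sim\log t .
\end{equation}
Finally, at $u=f(t)$ and $T=y\log t/z(u)$ we have $\kappa=H^2A^4y^{2H-1}\Theta_f(t)^{2-2H}$. Therefore
\begin{equation}\label{eq:high}
\ell_f(t)\sim\log t/z(f(t))\quad\text{if }f(t)\to\infty\text{ and }\Theta_f(t)\to0 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The function $\ell_f$ is nondecreasing, and the integrand of $\Lambda_f$ is bounded by \eqref{eq:ell}. Fix $\eps\in(0,1/2)$. We proceed in four steps.

\smallskip\noindent\emph{Step 1. Almost surely, for all large $t$,}
\begin{equation}\label{eq:U}
t-\xi_f(t)\le(1+\eps)\ell_f(t).
\end{equation}
If $n-\xi_f(n)>T$, then $Q\le f(n)$ on $[n-T,n]$. For $T=(1+\eps/2)\ell_f(n)$, by \eqref{eq:reg} and \eqref{eq:ell}, this has probability at most $n^{-1-\eps'}$ for some $\eps'>0$. Apply the Borel--Cantelli lemma along the integers, and use the monotonicity of $\xi_f$ and $\ell_f$.

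\smallskip\noindent\emph{Step 2. Reduction to low points.}
Fix $K_0>\max(5d_0,2\beta_H)$, and call $t$ \emph{low} if $v(f(t))^2\le K_0\log_2t$. By \eqref{eq:ell} there is $K_1$ such that, along low points $b\to\infty$,
\begin{equation}\label{eq:low}
\ell_f(b)\le(\log b)^{K_1},\qquad\log\Lambda_f(b)\sim\log b .
\end{equation}
Define $\tilde f\ge f$ by $v(\tilde f(t))^2=\max(v(f(t))^2,K_0\log_2t)$. This boundary is recurrent: either $\tilde f=f$ eventually, or $Z_{\tilde f}(b)\ge b(\log b)^{-C}$ at arbitrarily large low points $b$. Moreover $\Theta_{\tilde f}\to0$. By Theorem \ref{thm:test} and \eqref{eq:high}, the first assertion of the theorem holds for $\tilde f$. We may therefore assume that there are arbitrarily large low points.

Note that $\xi_f\ge\xi_{\tilde f}\to\infty$ and $\Lambda_{\tilde f}\le\Lambda_f$. Thus, a.s. for large $t$,
\begin{equation}\label{eq:nolow}
\Lambda_f(t)-\Lambda_f(s)\le(1+\eps)\log\Lambda_f(t)\quad\text{if $\xi_f(t)\le s\le t$ and $(s,t]$ has no low point.}
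\end{equation}

\smallskip\noindent\emph{Step 3. The lower bound.}
Let $b$ be a large low point and $w=\log b$. The nondecreasing function $\log\ell_f+v(f)^2$ increases by $O(\log w)$ on $[b/2,b]$. So it increases by $o(1)$ on some subinterval $[a,a']$ of length $b/(2\lfloor w\rfloor)$. Let $u=f(a)$ and $T=(1-\eps)\ell_f(a)$. In $[a,a']$ place at least $bw^{-C}$ intervals of length $T$, at mutual distances greater than $2w^{d_1}$.

By \eqref{eq:reg} and \eqref{eq:ell}, $J(T,u-3w^{-3})\le(1-\eps')\log b$ for some $\eps'>0$. By Lemma \ref{lem:loc}, the events that $Q^w\le u-2w^{-3}$ throughout one of these intervals are independent, and each has probability at least $\frac12b^{-1+\eps'}$. With probability tending to $1$, one of them occurs and $|Q^w-Q|\le w^{-3}$ on $[a,a']$. Then $Q<f$ on that interval, and its right endpoint $t$ satisfies
\[
t-\xi_f(t)\ge(1-2\eps)\ell_f(t),\qquad\Lambda_f(t)-\Lambda_f(\xi_f(t))\ge\frac{T\log a}{\ell_f(a')}\ge(1-2\eps)\log\Lambda_f(t).
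\]
By Fatou's lemma, this happens a.s. for arbitrarily large $t$. Together with Step 1, it also proves the second assertion of the theorem, on taking $K_0$ large.

\smallskip\noindent\emph{Step 4. The upper bound.}
We must deal with places where $\ell_f$ grows abruptly. Let $x_j=\inf\{s:\ell_f(s)\ge(1+\eps)^j\}$, and call $x_j$ \emph{exceptional} if $(1+\eps)^j\le(\log x_j)^{K_1+1}$. Mark all integers within distance $(\log x_j)^{K_1+1}$ of an exceptional $x_j$. Since $\log x_j$ is at least exponential in $j$ at exceptional points, $\sum_{n\text{ marked}}\exp(-\sqrt{\log n}/C)<\infty$ for every $C$.

By \eqref{eq:reg}, $J(2T,u)\le4J(T,u)$ when $Tz(u)$ is large. Iterating and using \eqref{eq:ell}, we find that $J((\log n)^{-1/4}\ell_f(n),f(n))\ge\sqrt{\log n}/C$. Hence, a.s.,
\begin{equation}\label{eq:marked}
n-\xi_f(n)\le(\log n)^{-1/4}\ell_f(n)\quad\text{for all large marked }n .
\end{equation}

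Let $t$ be large and $a=\xi_f(t)$. If $(a,t]$ has no low point, \eqref{eq:nolow} applies. Otherwise choose a low $b\in(a,t]$ such that $(b+1,t]$ has no low point, and put $M=4(\log b)^{K_1}$. By \eqref{eq:U} and \eqref{eq:low}, $b-a\le M/2$.

Suppose first that $[b-M,b+M]$ contains no $x_j$. Then $\ell_f$ varies there by a factor of at most $1+\eps$. We have $t<b+M$, since otherwise \eqref{eq:U} at time $b+M$ would give $M\le(1+\eps)^2\ell_f(b)<M$. So \eqref{eq:U} and \eqref{eq:low} yield
\[
\Lambda_f(t)-\Lambda_f(a)\le\frac{(t-a)\log t}{\ell_f(a)}\le(1+\eps)^2\log t\le(1+\eps)^3\log\Lambda_f(t).
\]

Suppose next that $[b-M,b+M]$ contains some $x_j$, and take the least such $j$. Then $(1+\eps)^{j-1}\le\ell_f(b)$, so $x_j$ is exceptional and all integers in $(a,b]$ are marked. For $s\in[a+2,b]$, \eqref{eq:marked} with $n=\lfloor s\rfloor$ gives $(s-a)/2\le(\log a)^{-1/4}\ell_f(s)$. Therefore
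\[
\Lambda_f(b+1)-\Lambda_f(a)\le C+C(\log b)^{3/4}\int_2^M\frac{dr}r=o(\log b)=o(\log\Lambda_f(t)).
\]
The remaining part $(b+1,t]$, if nonempty, is covered by \eqref{eq:nolow}. Letting $\eps\downarrow0$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
If $\Theta_f\to0$, then \eqref{eq:P} follows from Theorem \ref{thm:main} and \eqref{eq:high}. This covers $H\le1/2$, where $\beta_H\le0$.

Suppose that $H>1/2$ and that $\Theta_f$ is bounded away from $0$ along a sequence $b\to\infty$. These points are low if $K_0$ is large. Run Step 3 at them. By Lemma \ref{lem:asym}, $\Theta_f(a)\ge\Theta_f(b)/C$, and $z(f(s))\sim z(f(a))$ on $[a,a']$. The ratio $\G(\kappa)/\kappa$ is nonincreasing and less than $1$, and $\JJ=o(Tz(u))$ in case (III). So Theorem \ref{thm:pers} gives $\ell_f(a)z(f(a))\ge(1+\eta)\log a$, with $\eta>0$ independent of $\eps$. The gaps found in Step 3 then satisfy
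\[
Z_f(t)-Z_f(\xi_f(t))\ge(1-2\eps)(1+\eta)\log t,
\]
while $Z_f(t)\le Ct$. Hence \eqref{eq:P} fails.

For the last statement, $z(f(t))=(\log t)^{-\beta+o(1)}$, so $\Theta_f\to0$ if $\beta>\beta_H$. If $\beta<\beta_H$ and $T\asymp(\log t)^{1/(2-2H)}$, then $\log\kappa\sim(\beta_H-\beta)\log_2t$, so that $1+2v^{-2}\log\kappa\to\beta_H/\beta$. The third line of Theorem \ref{thm:pers}(b) now determines $\ell_f$, and the second assertion of Theorem \ref{thm:main} gives the formula.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.
\bibitem{AIR} S. Asmussen, J. Ivanovs and A. R\o nn Nielsen, Time inhomogeneity in longest gap and longest run problems, arXiv:1510.00579.
\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.
\bibitem{BDZ} E. Bolthausen, J.-D. Deuschel and O. Zeitouni, Entropic repulsion of the lattice free field, \emph{Comm. Math. Phys.} 170 (1995).
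\bibitem{DK} K. D\k{e}bicki and K. M. Kosi\'nski, An Erd\"os--R\'ev\'esz type law of the iterated logarithm for reflected fractional Brownian motion, \emph{Extremes} 20 (2017); arXiv:1612.09229.
\bibitem{DL} K. D\k{e}bicki and P. Liu, Extremes of stationary Gaussian storage models, \emph{Extremes} 19 (2016); arXiv:1506.05821.
\bibitem{ER} P. Erd\H os and P. R\'ev\'esz, A new law of the iterated logarithm, \emph{Acta Math. Hungar.} 55 (1990).
\bibitem{FFM} N. Feldheim, O. Feldheim and S. Muirhead, Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin, arXiv:2605.20587.
\bibitem{FM} R. Feng and S. Muirhead, Poisson approximation of the largest gaps between zeros of a stationary Gaussian process, arXiv:2605.22146.
\bibitem{HP} J. H\"usler and V. Piterbarg, Limit theorem for maximum of the storage process with fractional Brownian motion as input, \emph{Stochastic Process. Appl.} 114 (2004).
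\bibitem{KL} K. M. Kosi\'nski and P. Liu, Sample path properties of reflected Gaussian processes, \emph{ALEA} 15 (2018), 453--478.
\bibitem{LS} X. Li and J. Shi, Phase transitions in the hard-wall large deviations for the Gaussian free field, arXiv:2611.14448.
\bibitem{MS} S. Muirhead and F. Severo, Percolation of strongly correlated Gaussian fields I. Decay of subcritical connection probabilities, arXiv:2206.10723.
\bibitem{NVV} I. Norros, E. Valkeila and J. Virtamo, An elementary approach to a Girsanov formula and other analytical results on fractional Brownian motions, \emph{Bernoulli} 5 (1999).
\bibitem{Pit} V. I. Piterbarg, Large deviations of a storage process with fractional Brownian motion as input, \emph{Extremes} 4 (2001).
\bibitem{Roy} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014).
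\bibitem{Shao} Q.-M. Shao, An Erd\H os and R\'ev\'esz type law of the iterated logarithm for stationary Gaussian processes, \emph{Probab. Theory Related Fields} 94 (1992).
\end{thebibliography}
\end{document}
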